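# On the separation of Ablowitz–Ladik and discrete nonlinear Schrödinger dynamics: Sharp proximity times for Kuznetsov–Ma solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long the discrete nonlinear Schrödinger (DNLS) equation on the infinite lattice follows a Kuznetsov–Ma (KM) breather of the Ablowitz–Ladik (AL) model with small background $q$ and frequency $\Omega q^2$. Earlier estimates are upper bounds that cover at most a bounded number of breathing periods. We prove that, for identical initial data, the $\ell^2$ distance is asymptotic to $\kappa q^{5/2}e^{2q^2t}(q^2t)^{-1/4}$ with an explicit $\kappa>0$. The solutions therefore separate at the time $q^{-2}[\log(1/q)+\frac18\log\log(1/q)+\mathrm{const}+o(1)]$. This holds for all $\Omega$ outside a discrete set, and on that set the same law holds with a different algebraic factor. We also prove that a small correction of the DNLS data extends the proximity to times of order $q^{-7/3}$.

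## 1. Introduction and Motivation

The DNLS equation is a basic model for waveguide arrays and for condensates in optical lattices. It is not integrable. Its integrable counterpart, the AL lattice, has explicit rogue-type solutions on a nonzero background [1], including a discrete version of the time-periodic KM breather [2]. It is natural to ask for how long these solutions describe DNLS dynamics.

For decaying data, the closeness of the two lattices was established in [3]. Lytle et al. [4] treated a nonzero background, with KM breathers as their main application. For data and background of size $\varepsilon$, they bounded the $\ell^2$ distance by $C\varepsilon^3t$ and by $\hat C\varepsilon$ over a guaranteed time of order $\varepsilon^{-2}$. They left open whether the distance can later exceed $\mathcal O(\varepsilon)$ on the infinite lattice. Hennig et al. [5] extended this theory to general nonlinearities, with the same time scale in the cubic case. They also proved an $\ell^\infty$ bound $Ch^2t$ on a bounded time interval, where $h$ is the lattice spacing. The justification of KM waves in other dispersive systems [6] likewise covers boundedly many periods.

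Longer times are governed by modulational instability (MI). The instability of the continuum KM breather was studied in [7, 8], and solutions of its linearization were constructed by a Darboux transformation in [9]. Perturbation theories on an unstable background were developed in [10] and, for the periodic AL lattice, in [11]. These works make a logarithmic lifetime plausible. To prove a sharp law, one must show that the breather does not increase the MI growth rate, and that the difference between the two lattices does excite the fastest modes. We prove both facts.

Section 2 introduces the models, and Section 3 gives an elementary estimate. Section 4 states the results and compares them with [4, 5]. Section 5 concludes, and the proofs are in the appendices.

## 2. The model setup

Let $(\Delta_d\psi)_n=\psi_{n+1}-2\psi_n+\psi_{n-1}$, $n\in\mathbb Z$. In the frame rotating with a background $q>0$, the AL and DNLS equations are

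$$i\dot\psi_n+(\Delta_d\psi)_n+|\psi_n|^2(\psi_{n+1}+\psi_{n-1})-2q^2\psi_n=0,\tag{1}$$

$$i\dot\phi_n+(\Delta_d\phi)_n+2(|\phi_n|^2-q^2)\phi_n=0.\tag{2}$$

Both are locally well-posed ordinary differential equations in $q+\ell^2$.

Fix $\nu>0$ and a phase $\Theta_0$, and set

$$x=qn,\quad \tau=q^2t,\quad \eta=\sqrt{1+\nu^2},\quad \Omega=4\eta\nu,\quad T=2\pi/\Omega,\quad \Theta=\Omega\tau+\Theta_0 .$$

The KM solution of (1) with frequency $\omega_b=\Omega q^2$ [1, 4] is $\psi_n(t)=qB_q(qn,q^2t)$, where

$$B_q=1-\frac{2\nu(\nu\cos\Theta+i\eta\sin\Theta)}{\eta_q\cosh 2\nu_qx-\cos\Theta},\qquad \sinh q\nu_q=\frac{q\nu}{\sqrt{1+q^2}},\qquad \eta_q=\frac{\eta}{\cosh q\nu_q}.\tag{3}$$

Replacing $(\nu_q,\eta_q)$ by $(\nu,\eta)$ gives the continuum breather $B$, which solves

$$iB_\tau+B_{xx}+2(|B|^2-1)B=0.$$

We write

$$g=B-1=y\,e^{i\alpha},\qquad a=\frac{\eta\nu\sinh2\nu x}{\eta\cosh2\nu x-\cos\Theta},$$

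where $y>0$ and $\alpha$ depends only on $\tau$. Constants $c,C$ may depend on $\nu$ and $\Theta_0$, but not on $q$ or time.

The small parameter of [4] is here $\varepsilon=\|\psi(0)-q\|_{\ell^2}\asymp q^{1/2}$. One breathing period is of order $\varepsilon^{-4}$, so the time $\varepsilon^{-2}$ is a vanishing fraction of a period.

## 3. A preliminary estimate

A standard Gronwall argument applies to arbitrary data.

**Proposition 3.1.** *Let $\psi,\phi\in q+\ell^2$ solve (1), (2), and put $D=\phi-\psi$. If $\|\psi\|_{\ell^\infty}\le\mu$ and $\|\Delta_d\psi\|_{\ell^2}\le\mu'$ on $[0,t]$, then*

$$\|D(t)\|_{\ell^2}\le\big(\|D(0)\|_{\ell^2}+\mu^2\mu't\big)e^{6\mu^2t},$$

*provided that the right side is less than $\mu$.*

*Proof.* Subtracting the equations gives

$$\tfrac12\tfrac{d}{dt}\|D\|_{\ell^2}^2=\operatorname{Im}\sum_n\big[|\psi_n|^2(\Delta_d\psi)_n-2(|\phi_n|^2-|\psi_n|^2)\psi_n\big]\bar D_n .$$

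While $\|D\|_{\ell^2}\le\mu$, this is at most $\mu^2\mu'\|D\|_{\ell^2}+6\mu^2\|D\|_{\ell^2}^2$. ∎

For $\mu,\mu'\asymp\varepsilon$ this gives the rate of [4]. For the breather (3) we have $\mu\asymp q$ and $\mu'\asymp q^{5/2}$. An initial mismatch of size $\mathcal O(\varepsilon^3)$ then stays small up to a time $cq^{-2}\log(1/q)$. This argument gives neither the true growth rate nor a lower bound.

## 4. Sharp description of the proximal KM dynamics

### 4.1 The case of identical initial data

Parametrize the MI band $0<k<2$ by $k=2\sin\vartheta$, $0<\vartheta<\pi/2$. The growth rate $\sigma=k\sqrt{4-k^2}$ attains its maximum $2$ at $k=\sqrt2$. Put

$$K=ik-2a,\qquad p(y)=(1+2y\cos\alpha+y^2)(4\nu^2-6y\cos\alpha-2y^2).$$

The excitation of the mode $k$ is measured by the Melnikov function

$$M(k)=\int_0^\infty e^{-\sigma\tau}m(k,\tau)\,d\tau,\qquad m=\int_{\mathbb R}e^{ikx}p(y)\big[\sin(\alpha-\vartheta)\,y(K^2-y^2)-2iKy^2\big]dx.\tag{4}$$

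**Proposition 4.1.** *For every $\nu>0$ and $\Theta_0$, the function $M$ is real analytic on $(0,2)$ and not identically zero. Its order of vanishing $j\ge0$ at $k=\sqrt2$ is therefore finite. Moreover,*

$$M(\sqrt2)=\tfrac{\sqrt2}{18}(2\nu)^5+\mathcal O(\nu^4)\quad\text{as }\nu\to\infty,$$

*uniformly in $\Theta_0$. For each $\Theta_0$, we have $j=0$ except on a bounded set of $\nu$ with no accumulation point in $(0,\infty)$.*

Define $L=\log(1/q)$ and

$$\rho(\tau)=\frac{q^2e^{2\tau}}{(1+\tau)^{(j+1)/2}},\qquad \kappa=\frac{|M^{(j)}(\sqrt2)|}{j!\,(2+4\nu^2)}\left(\frac{\Gamma(j+\frac12)}{2^{2j+1}\pi}\right)^{1/2}>0 .$$

**Theorem 4.2.** *Fix any $\nu>0$ and $\Theta_0$. There are $\delta_0,\tau_0,c,C>0$ such that the following holds for all small $q$. Let $\psi$ be the KM breather (3), let $\phi$ solve (2) with $\phi(0)=\psi(0)$, and let $\tau_q$ be the first time at which $\rho=\delta_0$.*

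*(i) The solution $\phi$ exists for $0\le\tau=q^2t\le\tau_q$, and*

$$\|\phi-\psi\|_{\ell^2}\le Cq^{1/2}(1+\tau)^{1/4}\rho,\qquad \|\phi-\psi\|_{\ell^\infty}\le Cq\rho .$$

*(ii) Both bounds are attained. For $\tau_0\le\tau\le\tau_q$,*

$$\|\phi-\psi\|_{\ell^2}=\kappa\,q^{5/2}\,\frac{e^{2\tau}}{\tau^{(2j+1)/4}}\,\big(1+\mathcal O(\tau^{-1/2}+\rho)\big),\qquad \|\phi-\psi\|_{\ell^\infty}\ge cq\rho .$$

*(iii) For every fixed $\hat C>0$, the $\ell^2$ distance first reaches $\hat Cq^{1/2}$ at the time*

$$t=\frac1{q^2}\Big[L+\frac{2j+1}{8}\log L+\frac12\log\frac{\hat C}{\kappa}+o(1)\Big],\qquad q\to0.\tag{5}$$

*For every small fixed $\delta>0$, the $\ell^\infty$ distance first reaches $\delta q$ at $t=q^{-2}\big[L+\frac{j+1}4\log L+\mathcal O(1)\big]$.*

Proposition 4.1 is proved in Appendix B and Theorem 4.2 in Appendix C.

### 4.2 The case of prepared initial data

Other DNLS solutions follow the breather for much longer than (5).

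**Theorem 4.3.** *Fix any $\nu>0$ and $\Theta_0$. There are $c,C>0$ such that, for small $q$ and every $1\le\tau_*\le cq^{-1/3}$, equation (2) has a solution with*

$$\|\phi-\psi\|_{\ell^2}\le Cq^{5/2}\tau_*^2,\qquad \|\phi-\psi\|_{\ell^\infty}\le Cq^3\tau_*^2,\qquad 0\le t\le\tau_*q^{-2}.$$

The proof is in Appendix D.

### 4.3 Connection to earlier results

In terms of $\varepsilon\asymp q^{1/2}$, the results compare with [4, 5] as follows.

1. For KM data, the proximity time is of order $\varepsilon^{-4}\log(1/\varepsilon)$, against the previously guaranteed $\varepsilon^{-2}$. Formula (5) locates it to within a vanishing fraction of a period.
2. The escape from the $\mathcal O(\varepsilon)$ region, raised as a possibility in [4], does occur, however large $\hat C$ is. The time-uniform bound that [4] obtains on periodic lattices is thus false on the infinite lattice.
3. With $h=q$, the linear law of [5] cannot be continued to long times. The rescaled $\ell^\infty$ distance is already of order one at a rescaled time of about $\log(1/h)$.
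4. For prepared data, the distance stays $\mathcal O(\varepsilon^{11/3})$ up to times of order $\varepsilon^{-14/3}$. The correction of the data is smaller than the $\mathcal O(\varepsilon^3)$ mismatch allowed in [4].

The long-lived waves computed in [4] with $q=0.005$ on a ring of $600$ sites do not conflict with (5). As observed there, that ring is too short to carry an MI mode.

## 5. Conclusions and Future Challenges

We have found the asymptotic law by which DNLS dynamics departs from an AL breather of KM type, and have shown that prepared data delay the departure algebraically.

Several questions remain. We do not know whether $j\ge1$ ever occurs, and we do not claim that the exponent $1/3$ in Theorem 4.3 is optimal. Our constants are not shown to be uniform in the Peregrine limit $\nu\to0$. The fully nonlinear stage after $\tau_q$ is also not described here.

## Appendix A. The linearization about the breather

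We work with even functions of $x$, and write $\langle f,h\rangle=\operatorname{Re}\int f\bar h$ and $\hat f=\int fe^{-ikx}dx$. A function is called *localized* if it is $\mathcal O(e^{-\nu|x|})$. Differentiation of the formulas in Section 2 gives

$$g_x=-2ag,\qquad 2a_x=|B|^2-1,\qquad 4a^2=4\nu^2-4\operatorname{Re}g-|g|^2,\qquad a_\tau=2a\operatorname{Im}g.\tag{A.1}$$

Let $S(\tau,s)$ be the propagator of

$$iW_\tau+\mathcal LW=0,\qquad \mathcal LW=W_{xx}+(4|B|^2-2)W+2B^2\bar W .$$

Since $\mathcal L$ is symmetric, the pairing $\langle iW_1,W_2\rangle$ of two solutions is conserved. Let $S_0(\tau)$ be the propagator with $B$ replaced by $1$. It multiplies $(\operatorname{Re}\hat f,\operatorname{Im}\hat f)$ by

$$\Sigma(k,\tau)=\begin{pmatrix}\cosh\sigma\tau&k^2\sigma^{-1}\sinh\sigma\tau\\(4-k^2)\sigma^{-1}\sinh\sigma\tau&\cosh\sigma\tau\end{pmatrix},\qquad\sigma^2=k^2(4-k^2).$$

For each $z\in\mathbb C$, the determinant $\det(\Sigma(k,T)-z)=z^2-2z\cosh\sigma T+1$ vanishes only on a null set of $k$. This gives the following property.

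**(P)** $S_0(T)$ has no nonzero finite-dimensional invariant subspace in $L^2$, and $S_0(T)-z$ has dense range for real $z$.

We use two norms besides the Sobolev norms. The first is that of the modulation space $M^{\infty,1}$ (see [12]):

$$\|f\|_{X_\infty}=\sum_{n\in\mathbb Z}\|\varrho(-i\partial_x-n)f\|_{L^\infty},$$

where $\varrho\in C_c^\infty(-1,1)$ and $\sum_n\varrho(k-n)=1$. It is an algebra norm up to a constant. By the Young and Bernstein inequalities,

$$\|f\|_{L^\infty}\le\|f\|_{X_\infty}\le C\min\{\|\hat f\|_{L^1},\|f\|_{H^1},\|f\|_{W^{2,\infty}}\},$$

and $\|f_x\|_{X_\infty}\le\delta\|f_{xx}\|_{X_\infty}+C_\delta\|f\|_{X_\infty}$ for every $\delta>0$. The $X_\infty$ estimates below are stated for functions in $H^1$.

The second norm is $\|f\|_{X_b}=\|e^{b|k|}(1+|k|)\hat f\|_{L^2}$. It is also an algebra norm up to a constant, and it is equivalent to $\sup_{|b'|<b}\|f(\cdot+ib')\|_{H^1}$. Since $\eta>1$, we can fix $b>0$ so that $a$, $B$ and $B_q$ (for small $q$) are holomorphic and uniformly bounded in $|\operatorname{Im}x|<2b$.

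Our main tool is the $T$-periodic real-linear operator

$$\mathcal A(\tau)f=f_{xx}-4af_x+4a^2f-g^2\bar f-4\,\partial_x\Big(g\int_0^x\operatorname{Re}f\Big).$$

It collects the Darboux-transformed squared eigenfunctions of [9] into one operator. The use of squared eigenfunctions goes back to Kaup [13]. The transfer of estimates through a Bäcklund transformation was used for solitons in [14].

**Lemma A.1.** *On even $H^2$ functions, $\mathcal A(\tau)S_0(\tau-s)=S(\tau,s)\mathcal A(s)$.*

*Proof.* Treat $(W,\bar W)$ as independent unknowns. For $\zeta\ne0$, set

$$ik=\zeta-\zeta^{-1},\qquad2\lambda=\zeta+\zeta^{-1},\qquad\sigma=2\lambda k .\tag{A.2}$$

On the MI band, $\zeta=e^{i\vartheta}$. The mode $e^{ikx-\sigma\tau}(\zeta,-\zeta^{-1})$ solves the system linearized at $1$. The operator $\mathcal A$ maps it to

$$\zeta^{-1}(\varphi_1^2,-\varphi_2^2)+2e^{-\sigma\tau}(g_x,\bar g_x),\qquad \varphi=e^{(ikx-\sigma\tau)/2}\begin{pmatrix}\zeta K-g\\-K-\zeta\bar g\end{pmatrix}.\tag{A.3}$$

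By (A.1) and the equation for $B$, the vector $\varphi$ solves the Lax system

$$\varphi_x=\begin{pmatrix}\lambda&B\\-\bar B&-\lambda\end{pmatrix}\varphi,\qquad \varphi_\tau=2i\lambda\varphi_x+i\begin{pmatrix}|B|^2-1&B_x\\\bar B_x&1-|B|^2\end{pmatrix}\varphi .$$

Differentiating the squares then shows that $(\varphi_1^2,-\varphi_2^2)$ solves the system linearized at $B$.

The term $(g_x,\bar g_x)$ is odd and $\mathcal A$ preserves parity, so the even part of each mode is mapped to a solution. For real $k\ne0,\pm2$, the two roots $\zeta$ give a basis of modes. Superposition and density complete the proof. ∎

The functions $Z_1=\partial_\tau B$ and $Z_2=\partial_\nu B$ are localized solutions of the linearized equation. The first is nonzero and periodic, while

$$Z_2(\tau+T)=Z_2(\tau)+T\,\frac{\Omega'(\nu)}{\Omega}\,Z_1(\tau).$$

Their real span $\mathcal Z(\tau)$ is therefore two-dimensional and periodic. On $\mathcal Z(s)$, the norm of $S(\tau,s)$ is at most $C(1+|\tau-s|)$.

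**Lemma A.2.** *Each even $G\in L^2$ has a unique decomposition $G=\mathcal A(s)f+z$ with $f\in H^2$ even and $z\in\mathcal Z(s)$. Uniformly in $s$,*

$$\|G\|_X\asymp\|f\|_X+\|f_{xx}\|_X+\|z\|_X,\qquad X=L^2,\ H^1,\ X_\infty,\ X_b.$$

*If $G\in H^1$ is localized, then so are $f$, $f_x$ and $f_{xx}$.*

*Proof.* The upper bound for $\|G\|_X$ follows from the formula for $\mathcal A$. We prove the decomposition and the reverse bound.

*The cases $L^2$ and $H^1$.* The operator $\partial_x-2\nu\tanh x:H^1\to L^2$ is injective and reverses parity. Its range is the orthogonal complement of the even function $\operatorname{sech}^{2\nu}x$. Its square therefore has real Fredholm index $-2$ on even functions. The same holds for $\mathcal A(s):H^2\to L^2$, which is a compact perturbation of that square.

The space $\{f:\mathcal A(s)f\in\mathcal Z(s)\}$ is finite-dimensional. By Lemma A.1 it is invariant under $S_0(T)$, so it is zero by (P). Hence $\mathcal A(s)$ is injective and $\mathcal Z(s)$ complements its range. Continuity and periodicity in $s$ give uniform $L^2$ bounds. Solving the equation for $f_{xx}$ gives the $H^1$ bounds.

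*The case $X_\infty$.* Let $\theta$ be a smooth cutoff vanishing for $x\le1$ and equal to $1$ for $x\ge2$. Extend evenly the function

$$f_0(x)=\theta(x)\int_x^\infty(x'-x)e^{-2\nu(x'-x)}G(x')\,dx',\qquad x\ge0.$$

The integral inverts $(\partial_x-2\nu)^2$. Hence

$$\|f_0\|_{W^{2,\infty}}+\|G-\mathcal Af_0\|_{L^2}\le C\|G\|_{L^\infty}.$$

Apply the $L^2$ result to $G-\mathcal Af_0$. It bounds $z$ and $\|f\|_{W^{1,\infty}}$ by $C\|G\|_{L^\infty}$. The equation then bounds $\|f\|_{W^{2,\infty}}$, and hence $\|f\|_{X_\infty}$. It also gives $\|f_{xx}\|_{X_\infty}\le C\|G\|_{X_\infty}+C\|f_x\|_{X_\infty}$, and the last term is absorbed by interpolation.

If $G$ is localized, then $(\partial_x-2\nu)^2f$ is localized on $x>0$. The same integral formula shows that $f$, $f_x$ and $f_{xx}$ are localized.

*The case $X_b$.* Put $I=\int_0^x\operatorname{Re}f$. Since $g_x=-2ag$, the vector $(f,\bar f,f_x,\bar f_x,gI,\bar gI)$ solves a first-order linear system forced by $G-z$ and its conjugate. The coefficients are bounded and holomorphic in the strip, so the vector extends holomorphically. Gronwall's inequality along vertical segments bounds its $L^2$ norm on each line $\operatorname{Im}x=b'$, $|b'|<b$, by $C\|G\|_{X_b}$. The system then bounds its first two derivatives. ∎

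**Lemma A.3.** *For even $G$, $\tau\ge s$, and $X=H^1$ or $X_\infty$,*

$$\|S(\tau,s)G\|_X\le Ce^{2(\tau-s)}\|G\|_X .$$

*Proof.* By Lemmas A.1 and A.2 it suffices to treat $S_0$. For $H^1$, use $|\Sigma|\le Ce^{2\tau}$.

For $X_\infty$, cut $\Sigma$ off smoothly to $|k-n|<2$ and apply the inequality $\|\check u\|_{L^1}\le C\|u\|_{L^2}^{1/2}\|u'\|_{L^2}^{1/2}$. On $|k|\le6$ we have

$$|\Sigma|+(1+\tau)^{-1/2}|\partial_k\Sigma|\le Ce^{2\tau-c\tau(|k|-\sqrt2)^2}.$$

So for $|n|\le4$ the kernel has $L^1$ norm at most $Ce^{2\tau}$.

On $|k|\ge3$ we have $\Sigma=\sum_\pm e^{\pm i\tau|\sigma|}\Pi_\pm(k)$, with $\Pi_\pm$, $\Pi'_\pm$ and $|\sigma|''$ bounded. The affine part of the phase at $k=n$ does not affect the $L^1$ norm. After removing it, we get the bound $C(1+\tau)^{1/2}$, uniformly in $|n|\ge5$. ∎

## Appendix B. Proof of Proposition 4.1

Let $p_0=\int_0^yp(u)\,du$ and $p_1=\int_0^yup(u)\,du$. Using (A.1) and integrating by parts in (4), we obtain

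$$m=\int\cos kx\,\Big\{\sin(\alpha-\vartheta)\big[py(4\nu^2-k^2-4y\cos\alpha-2y^2)+2k^2p_0\big]+2k(py^2-p_1)\Big\}dx.\tag{B.1}$$

Also $M=(1-e^{-\sigma T})^{-1}\int_0^Te^{-\sigma\tau}m\,d\tau$. Changing variables to $2\nu x$ and $\Theta$ shows that $M$ is real and analytic in $(k,\nu)\in(0,2)\times(0,\infty)$.

**Step 1: $M$ is not identically zero.** Apart from the factor $e^{ikx}$, the integrand in (4) is meromorphic in $x$ with period $i\pi/\nu$. Its poles in one period are $id_1$ and $id_2$, where

$$d_1(\tau)=\frac1{2\nu}\arccos\frac{\cos\Theta}{\eta}<\frac\pi{2\nu}<d_2(\tau)=\frac\pi\nu-d_1(\tau).$$

The residues have the form $e^{-kd_l}R_l(\zeta,\tau)$. Each $R_l$ is a Laurent polynomial in $\zeta=e^{i\vartheta}$ whose coefficients are smooth in $\tau$.

Near $u=x-id_1=0$ we have $y=-i/u+\mathcal O(1)$, $2a=1/u+\mathcal O(1)$ and $p=-2u^{-4}+\mathcal O(u^{-3})$. Moreover $\sin(\alpha-\vartheta)=-\zeta e^{-i\alpha}/(2i)+\mathcal O(\zeta^{-1})$. As $\zeta\to\infty$, it follows that

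$$R_1=-\zeta e^{-i\alpha}\operatorname*{Res}_{u=0}\ e^{iku}\Big(\frac{(ik)^2}{u^5}-\frac{2ik}{u^6}+\frac2{u^7}\Big)+\mathcal O(\zeta^6)=-\frac{e^{-i\alpha}}{36}\zeta^7+\mathcal O(\zeta^6),$$

because $\frac1{4!}-\frac2{5!}+\frac2{6!}=\frac1{36}$. By the residue theorem,

$$(1-e^{-\sigma T})(1-e^{-\pi k/\nu})M=2\pi i\sum_{l=1,2}\int_0^Te^{-\sigma\tau-kd_l(\tau)}R_l(\zeta,\tau)\,d\tau .$$

Through (A.2), the sum on the right is holomorphic in $\zeta\ne0$.

Take $\zeta=se^{i\pi/4}$ with $s\to\infty$. Then $\sigma=s^2+s^{-2}$ and $\operatorname{Re}k\sim s/\sqrt2$. Multiply the sum by $s^2\zeta^{-7}e^{kd_1(0)}$. The term $l=2$ tends to zero exponentially. In the term $l=1$, substitute $\tau=\tau'/s^2$ and use $|k(d_1(\tau)-d_1(0))|\le C\tau'/s$. By dominated convergence, this term tends to $-e^{-i\alpha(0)}/36\neq0$. Hence $M\not\equiv0$.

**Step 2: large $\nu$.** Put $N=2\nu$, $\xi=Nx$, $s=\operatorname{sech}\xi$ and $\beta=2\cos\alpha/N$. Then

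$$\frac yN=\frac1{\sqrt{1+\beta^2}\cosh\xi+\beta}=s-\beta s^2+\mathcal O(N^{-2}s).$$

The square bracket in (B.1) equals

$$N^7\big[s^3-4s^5+4s^7+\beta(s^2-12s^4+34s^6-28s^8)\big]+\mathcal O(N^5s),$$

and $py^2-p_1=N^6(\frac34s^4-\frac53s^6)+\mathcal O(N^5s)$. The integrals in $\xi$ of these three polynomials in $s$ are $\frac\pi4$, $-\frac{10}3$ and $-\frac79$. Since $\cos kx=1+\mathcal O(\xi^2/N^2)$,

$$m=\tfrac\pi4N^6\sin(\alpha-\vartheta)-N^5\Big(\tfrac{20}3\cos\alpha\sin(\alpha-\vartheta)+\tfrac{14}9k\Big)+\mathcal O(N^4).$$

Now $e^{i\alpha}=-e^{i\Theta}+\mathcal O(N^{-2})$ and $\Omega\asymp N^2$, so the oscillating terms contribute $\mathcal O(N^4)$ to $M(\sqrt2)$. The non-oscillating part of $m$ is $N^5(\frac53-\frac{14}9)k=N^5k/9$. At $k=\sqrt2$, where $\sigma=2$, this gives the stated expansion. The last assertion follows from analyticity in $\nu$. ∎

## Appendix C. Proof of Theorem 4.2

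Let $\Delta_qf=q^{-2}[f(x+q)-2f(x)+f(x-q)]$. The rescaled AL equation for $B_q$ is a rational identity in $e^{2\nu_qx}$, so it holds for all real $x$. Consequently $\phi_n=\psi_n+q\,w(qn,q^2t)$ solves (2) whenever $w$ solves

$$iw_\tau+\Delta_qw+(4|B_q|^2-2)w+2B_q^2\bar w+\mathcal N(w)=q^2F_q,\qquad x\in\mathbb R,\tag{C.1}$$

where

$$F_q=|B_q|^2\Delta_qB_q,\qquad \mathcal N(w)=4B_q|w|^2+2\bar B_qw^2+2|w|^2w.$$

This is an ordinary differential equation in each $H^n$, $n\ge1$. It preserves evenness, and its solutions continue while $\|w\|_{L^\infty}$ is bounded.

By (A.1), $F:=|B|^2B_{xx}=p(y)g$. Both $B_q-B$ and $F_q-F$ are $\mathcal O(q^2)$ in $X_b$, uniformly in $\tau$. We return to the lattice through the elementary inequalities

$$\Big|q\sum_n|w(qn)|^2-\|w\|_{L^2}^2\Big|\le q\|w\|_{H^1}^2,\qquad 0\le\|w\|_{L^\infty}-\sup_n|w(qn)|\le q^{1/2}\|w\|_{H^1}.\tag{C.2}$$

### C.1 The linear response

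Let $W$ solve $iW_\tau+\mathcal LW=F$ with $W(0)=0$. Put $r=\rho/q^2=e^{2\tau}(1+\tau)^{-(j+1)/2}$.

**Lemma C.1.** *For $\tau\ge0$, we have $\|W\|_{X_\infty}\le Cr$ and $\|W\|_{H^1}\le C(1+\tau)^{1/4}r$. For large $\tau$,*

$$\|W\|_{L^2}=\kappa\tau^{1/4}r\,(1+\mathcal O(\tau^{-1/2})),\qquad\|W\|_{L^\infty}\ge cr .$$

*Proof.* For $0<k<2$, the numbers $e_\pm=ie^{\mp i\vartheta}$, viewed in $\mathbb R^2$, are eigenvectors of $\Sigma$ with eigenvalues $e^{\pm\sigma\tau}$. Put $\chi^0=e_-e^{-\sigma\tau}\cos kx$ and $\chi=\mathcal A\chi^0$. By (A.3), $\chi$ is a bounded solution of the linearized equation, and

$$\langle F,\chi\rangle=-\frac i{2\zeta}\int(F\varphi_2^2-\bar F\varphi_1^2)\,dx=e^{-\sigma\tau}m(k,\tau).$$

The pairings $\langle iZ_l,\chi\rangle$ are conserved and tend to zero as $\tau\to\infty$, so they vanish.

*A duality identity.* We claim that

$$\ell_\tau(f):=\langle i\mathcal Af,\chi\rangle-(k^2+4\nu^2)^2\langle if,\chi^0\rangle=0\tag{C.3}$$

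for even Schwartz $f$, and hence for even $f\in W^{2,1}$.

As $x\to\pm\infty$, the operator $\mathcal A$ tends exponentially to $(\partial_x\mp2\nu)^2$, whose adjoint is $(\partial_x\pm2\nu)^2$. After integration by parts the non-decaying terms in $\ell_\tau$ cancel, so $\ell_\tau$ is bounded on $L^2$. Conservation of both pairings gives $\ell_{\tau+T}\circ S_0(T)=\ell_\tau$, while periodicity gives $\ell_{\tau+T}=e^{-\sigma T}\ell_\tau$. Thus $\ell_\tau$ vanishes on the range of $S_0(T)-e^{\sigma T}$, and (P) proves (C.3).

*The leading term.* Decompose $-iF(s)=\mathcal A(s)f(s)+z(s)$. Here $f$ is periodic and localized. Duhamel's formula gives

$$W=\mathcal Ah+\mathcal O_{H^1}\big((1+\tau)^2\big),\qquad h=\int_0^\tau S_0(\tau-s)f(s)\,ds.$$

Since $\operatorname{Re}(ie_+\bar e_-)=\sigma/2$, identity (C.3) shows that the $e_+$ coordinate of $\hat f(k,s)$ is $2m(k,s)/[\sigma(k^2+4\nu^2)^2]$.

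Take $\theta\in C_c^\infty(0,2)$ equal to $1$ near $\sqrt2$, and define an even function $h_*$ by

$$\hat h_*(k)=\theta(k)\,e^{\sigma\tau}\frac{2M(k)}{\sigma(k^2+4\nu^2)^2}\,e_+,\qquad k>0.$$

Then $\theta\hat h-\hat h_*=\mathcal O(1)$ for $k>0$, and the remaining frequencies grow at a smaller exponential rate. Hence, for some $\sigma_1<2$,

$$W=\mathcal Ah_*+\mathcal O_{H^1}(e^{\sigma_1\tau}).$$

*The norms.* Because $\sigma=2-2(k-\sqrt2)^2+\mathcal O(|k-\sqrt2|^3)$,

$$\|\hat h_*\|_{L^1}\le Cr,\qquad\|\hat h_*\|_{L^2}\le C(1+\tau)^{1/4}r,\qquad\|\partial_k\hat h_*\|_{L^2}\le C(1+\tau)^{3/4}r.$$

These give both upper bounds.

On $x>0$ we have $\mathcal Ah_*=(\partial_x-2\nu)^2h_*+\mathcal O(re^{-\nu x})$. Expand the square and integrate by parts on the half-line. The boundary terms are $\mathcal O(r^2)$, so

$$\|\mathcal Ah_*\|_{L^2}^2=\|(4\nu^2-\partial_x^2)h_*\|_{L^2}^2+\mathcal O(r^2)=\frac1\pi\int_0^2\frac{4\theta^2M^2e^{2\sigma\tau}}{\sigma^2(k^2+4\nu^2)^2}\,dk+\mathcal O(r^2).$$

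By Laplace's method this equals $\kappa^2\tau^{1/2}r^2(1+\mathcal O(\tau^{-1/2}))$.

Finally, $u=\mathcal Ah_*$ satisfies $\|xu\|_{L^2}\le C\tau^{3/4}r$ for $\tau\ge1$. In the inequality

$$\|u\|_{L^2}^2\le2R\|u\|_{L^\infty}^2+R^{-2}\|xu\|_{L^2}^2,$$

take $R$ to be a large multiple of $\tau^{1/2}$. This gives $\|u\|_{L^\infty}\ge cr$. ∎

### C.2 The nonlinear estimate

Let $w$ solve (C.1) with $w(0)=0$, and put $v=w-q^2W$. Then $iv_\tau+\mathcal Lv=-\mathcal N(w)+E$, where

$$E=(\partial_x^2-\Delta_q)w+\mathcal Vw+q^2(F_q-F),\qquad\mathcal Vw=4(|B|^2-|B_q|^2)w+2(B^2-B_q^2)\bar w.$$

For small $q$ we have $\tau_q\le2L$. Suppose that, on an initial subinterval of $[0,\tau_q]$,

$$\|v\|_{X_\infty}\le\rho,\qquad\|v\|_{H^1}\le(1+\tau)^{1/4}\rho.\tag{C.4}$$

By Lemma C.1, $w$ satisfies the same bounds up to a constant. For small $\delta_0$ we therefore have $\|w\|_{L^\infty}\le1$ and $\int_0^\tau\|w\|_{L^\infty}\,ds\le C$.

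The first term of $E$ loses four derivatives, which we recover from a crude bound in a high norm. The group $e^{i\tau\Delta_q}$ is unitary. Hence Leibniz's rule, Moser's inequality and interpolation applied to (C.1) give

$$\tfrac d{d\tau}\|\partial_x^nw\|_{L^2}\le\big(\Lambda+C_n\|w\|_{L^\infty}\big)\|\partial_x^nw\|_{L^2}+C_n(1+\|w\|_{L^2}).$$

Here $\Lambda$ depends only on $\sup|B_q|$ and not on $n$. Gronwall's inequality gives $\|w\|_{H^n}\le C_nq^{-2\Lambda-1}$.

Fix $n\ge8\Lambda+17$ and split the frequencies at $|k|=q^{-1/4}$. This yields $\|w\|_{H^5}\le Cq^{-1}\|w\|_{H^1}+Cq^2$. The symbol of $\partial_x^2-\Delta_q$ is bounded in modulus by $q^2k^4/12$, so

$$\|E\|_{H^1}\le Cq\|w\|_{H^1}+Cq^4\le Cq^3e^{2\tau}.$$

The product estimates give $\|\mathcal N(w)\|_{X_\infty}\le C\rho^2$ and

$$\|\mathcal N(w)\|_{H^1}\le C\|w\|_{L^\infty}\|w\|_{H^1}\le C(1+\tau)^{1/4}\rho^2.$$

Now $\int_0^\tau e^{2(\tau-s)}\rho(s)^2ds\le C\rho(\tau)^2$, and $q^3\tau e^{2\tau}\le q^{1/2}\rho$ for $\tau\le2L$ and small $q$. Duhamel's formula and Lemma A.3 therefore give

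$$\|v\|_{X_\infty}+(1+\tau)^{-1/4}\|v\|_{H^1}\le C(\rho+q^{1/2})\rho,\tag{C.5}$$

with $C$ independent of $\delta_0$. For small $\delta_0$ and $q$ this strictly improves (C.4). By continuity, the solution exists and (C.5) holds on all of $[0,\tau_q]$.

Parts (i) and (ii) follow from (C.2), (C.5) and Lemma C.1, after decreasing $\delta_0$ if necessary.

For (iii), part (i) shows that neither threshold is reached while $\tau\le L/2$. For $\tau\ge L/2$, and as long as $\rho=\mathcal O(L^{-1/4})$, the relative error in (ii) is $o(1)$. The first $\ell^2$ crossing thus occurs before $\tau_q$ and satisfies

$$\kappa q^2e^{2\tau}\tau^{-(2j+1)/4}=\hat C(1+o(1)).$$

This is (5). The first $\ell^\infty$ crossing occurs when $\rho\asymp\delta$, which gives the second formula. ∎

## Appendix D. Proof of Theorem 4.3

We use the Lyapunov–Perron device of integrating the unstable modes backward in time.

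**A linear solution operator.** Given an even $G\in C([0,\tau_*];X_b)$, decompose $-iG(s)=\mathcal A(s)f(s)+z(s)$. If $|k|<2$ and $|\sigma|\ge1/\tau_*$, let $\Pi(k)$ be the spectral projection onto the growing mode of $\Sigma$. Otherwise let $\Pi(k)=0$. Define

$$\hat h(k,\tau)=\int_0^{\tau_*}\Sigma(k,\tau-s)\big(\mathbf 1_{s<\tau}-\Pi(k)\big)\hat f(k,s)\,ds,\qquad\mathcal GG=\mathcal Ah+\int_0^\tau S(\tau,s)z(s)\,ds.$$

Where $\Pi\ne0$, the kernel is $\pm e^{-|\sigma||\tau-s|}$ times a projection of norm at most $C/|\sigma|\le C\tau_*$. Where $\Pi=0$, it is bounded by $C(1+|\tau-s|)$. By Lemmas A.1 and A.2, $\mathcal GG$ solves $iW_\tau+\mathcal LW=G$, and

$$\|\mathcal G\|\le C\tau_*^2\quad\text{on }C([0,\tau_*];X_b).$$

**An approximate solution.** Let $\Lambda_1\ge1$ be a Lipschitz constant, on the ball of radius $2$ in $H^1$, for the map

$$w\mapsto(4|B_q|^2-2)w+2B_q^2\bar w+\mathcal N(w).$$

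Set $R=2\Lambda_1\tau_*/b$, and let $P_R$ be the Fourier projection onto $|k|\le R$. Consider the equation

$$w=\mathcal G\big[q^2F_q-\mathcal N(w)+\mathcal Vw+(\partial_x^2-\Delta_q)P_Rw\big].$$

At $w=0$ the right side has norm at most $C_1q^2\tau_*^2$. On the ball of radius $2C_1q^2\tau_*^2$, its Lipschitz constant is at most

$$C\tau_*^2\,(q^2\tau_*^2+q^2+q^2R^4)\le C'q^2\tau_*^6.$$

This is at most $1/2$ when $\tau_*\le cq^{-1/3}$ with $c$ small. The ball therefore contains a fixed point $w$.

**The exact solution.** The fixed point solves (C.1) up to the residual $(\Delta_q-\partial_x^2)(1-P_R)w$. Since $w$ is bounded in $X_b$, the $H^1$ norm of this residual is at most $Cq^2e^{-bR/2}$.

Let $\tilde w$ be the exact solution of (C.1) with $\tilde w(0)=w(0)$. By Gronwall's inequality it exists on $[0,\tau_*]$, and

$$\|\tilde w-w\|_{H^1}\le Cq^2e^{\Lambda_1\tau_*-bR/2}=Cq^2 .$$

Hence $\|\tilde w\|_{H^1}\le Cq^2\tau_*^2$, and (C.2) completes the proof. ∎
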